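\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\be}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
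\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\se}{\mathsf e}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title{Local laws for multiplication of random matrices\\ with arbitrary spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U$ be an $N\times N$ Haar unitary or orthogonal matrix. Ding and Ji proved averaged and entry-wise local laws for $A^{1/2}UBU^*A^{1/2}$, up to a factor $N^\epsilon$, when the spectra of $A$ and $B$ follow one-cut Jacobi-type densities on $(0,\infty)$. We prove such laws for every positive semidefinite $A$ and every Hermitian $B$, with absolute constants and with no factor $N^\epsilon$ or $\log N$. The averaged law holds in the whole upper half-plane and for arbitrary matrix weights. The entry-wise law, and an extension to all deterministic observables, hold as soon as an explicit effective number $K$ of contributing eigenvalues exceeds a constant. The entry-wise error has Gaussian tails, and its size is sharp for every $A$, $B$ and spectral parameter with $K$ large. The proof needs no information on the shape of the free multiplicative convolution.
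\end{abstract}

\section{Introduction}

A data matrix with correlated rows and correlated columns is often modelled as $A^{1/2}UB^{1/2}$. When $U$ is Haar distributed, the associated covariance matrix
\begin{equation}\label{eq:H}
H=A^{1/2}UBU^*A^{1/2}
\end{equation}
appears in random sketching and in rotationally invariant models of noise; see \cite[Section 2.4]{DJ}. By Voiculescu's theorem \cite{V}, the eigenvalue distribution of $H$ is close to the free multiplicative convolution $\mu_A\boxtimes\mu_B$ of those of $A$ and $B$. Finer questions, especially about eigenvectors, require a \emph{local law}. This is an estimate showing that the resolvent $G(z)=(H-z)^{-1}$ is close to a deterministic matrix $M(z)$ even when $\eta=\im z$ is small.

\subsection{Local laws under regularity assumptions}

The theory was first developed for the sum $A+UBU^*$. After earlier work of Kargin \cite{K}, Bao, Erd\H os and Schnelli reached the optimal scale and rate in the bulk \cite{BES1,BES2} and at regular edges \cite{BES3}. Ding and Ji \cite[Theorem 2.13]{DJ} adapted this method to \eqref{eq:H}. For bounded weights $v_i$, for $z$ near an edge and for $\eta\ge N^{-1+\epsilon}$, they proved
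\begin{equation}\label{eq:DJ}
\Big|\frac1N\sum_i v_i(G-M)_{ii}\Big|\prec\frac1{N\eta},\qquad \max_{i,j}|(G-M)_{ij}|\prec\frac1{\sqrt{N\eta}},
\end{equation}
where $\prec$ denotes a bound up to $N^\epsilon$ with overwhelming probability. They assume that $\mu_A$ and $\mu_B$ have no outliers and lie within L\'evy distance $N^{-1+\epsilon}$ of two fixed densities. Each density lives on one interval in $(0,\infty)$ and behaves at its endpoints like a power with exponent in $(-1,1)$. Through \cite{Ji}, these assumptions give square-root edges and a bounded $M$, on which the proof depends. The bulk is discussed in \cite[Remark 2.14]{DJ}, and parameters away from the spectrum in \cite{DJ2}, under the same assumptions. The case of an indefinite factor is left open in \cite[Remark 2.17]{DJ}.

More is known for other ensembles. Cipolloni, Erd\H os and Henheik \cite{CEH} recently proved local laws, up to $N^\epsilon$, for a Wigner matrix with an essentially arbitrary additive deformation. They measure the errors relative to $\im M$, and our formulation is close to theirs. Local laws that are uniform in the rank of the observable were introduced in \cite{CES}. For $\beta$-ensembles, a local law for the Stieltjes transform without logarithmic loss is proved in \cite{BMP}.

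\subsection{From regular to arbitrary spectra: an overview of our results}

Theorem \ref{thm:main} strengthens \eqref{eq:DJ} in three ways. First, nothing is assumed about the spectra. They may have gaps, atoms, outliers or unbounded range, $A$ may be singular, and $B$ may be indefinite. The limiting density may have cusps or edges of any kind. Second, the factor $N^\epsilon$ is replaced by a tail bound that does not depend on the dimension. Third, $G-M$ may be tested against any deterministic matrix. In particular, we obtain
\[
|x^*(G-M)y|\lesssim\sqrt{\frac{(x^*\Gamma x)(y^*\Gamma y)}{K}},\qquad \Gamma=\im M-\eta M^*M,\quad K=4\eta\Tr\Gamma,
\]
with Gaussian tails. The right-hand side has the form of the Hauser--Feshbach formula of chaotic scattering, in which $K$ counts the open channels; see \cite{FS}.

The proof uses integration by parts on the group, as in \cite{PV,BES2}, and the description of subordination functions as fixed points, due to Belinschi and Bercovici \cite{BB}. The stability analysis is replaced by a martingale. We reveal the rows of $U$ one at a time and follow the subordination point of the part that is still random. This is a discrete relative of the characteristic flows of \cite{HL,vSW}.

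Section \ref{sec:main} states the results. Section \ref{sec:structure} reformulates them on the unit disc and outlines the proof. Sections \ref{sec:static} and \ref{sec:mart} contain the two main estimates, and Section \ref{sec:laws} combines them. Section \ref{sec:final} returns to the model \eqref{eq:H}. The subordination functions are constructed in the appendix.

\medskip
\noindent{\bf Conventions.} We write $\tr$ for the trace divided by the size of the matrix. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\be_i$ are the coordinate vectors. The letters $C$ and $c$ denote large and small absolute constants, which may vary. We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$. An event holds \emph{at level $s$} if it fails with probability at most $C\e^{-s}$.

\section{Main results}\label{sec:main}

\subsection{Notations and assumptions}

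Let $U$ be Haar distributed on $U(N)$ or on $O(N)$. Define $H$ by \eqref{eq:H}, and let $G=(H-z)^{-1}$ for $z=E+\ii\eta$ in the upper half-plane $\C_+$. By invariance we may take $A$ and $B$ diagonal.

\begin{assu}\label{assu}
$A=\diag(a_i)$ with $a_i\ge0$, and $B=\diag(b_i)$ with $b_i$ real. Moreover $A\ne0$, and $B$ is not a multiple of the identity.
\end{assu}

In the two excluded cases $H$ is deterministic.

\subsection{Properties of subordination functions}

The following lemma is known \cite{BB,AHK}. Appendix \ref{app} gives a short proof in our notation.

\begin{lem}\label{lem:sub}
For each $z\in\C_+$ there is a unique pair $(\omega,\Omega)$ with $\im\omega<0<\im\Omega$ such that
\begin{equation}\label{eq:sub}
\tr AM=\tr(B-\Omega)^{-1}=\frac1{\omega-\Omega},\qquad\text{where } M\equiv M(z):=(\omega A-z)^{-1}.
\end{equation}
It is analytic in $z$. If $B\ge0$, then $\im(\bar z\omega)\le0$.
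\end{lem}

The function $m=\tr M$ is the Stieltjes transform of $\mu_A\boxtimes\mu_B$. In the notation of \cite{DJ} we have $\Omega_A=\Omega$ and $\Omega_B=z/\omega$, so that $zM_{ii}+1=a_i/(a_i-\Omega_B)$. Our control parameters are
\begin{equation}\label{eq:Gamma}
\Gamma:=\im M-\eta M^*M=|\im\omega|\,AM^*M,\qquad K:=4\eta\Tr\Gamma .
\end{equation}
When $B\ge0$, we have $\im(zM)=\im(z\bar\omega)AM^*M\ge0$, and we also put
\begin{equation}\label{eq:Gammaplus}
\Gamma^+:=\Gamma+|z|^{-1}\im(zM),\qquad K^+:=4\eta\Tr\Gamma^+ .
\end{equation}
For $\eta\le E/2$ one has $K^+\gtrsim N(\mu_A\boxtimes\mu_B)([E-\eta,E+\eta])$. Thus $K^+$ is large whenever this window is predicted to contain many eigenvalues. Finally, let
\[
\ell_K(s):=\sqrt s+\frac{s^2}{K+s},\qquad s\ge1 .
\]
We always have $\ell_K(s)\le2s$, and $\ell_K(s)\le2\sqrt s$ if $s\le K^{2/3}$.

\subsection{Local laws for arbitrary spectra}

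\begin{thm}\label{thm:main}
There are absolute constants $C,c>0$ with the following property. Let $N$ be arbitrary, let $A,B$ satisfy Assumption \ref{assu}, and let $z\in\C_+$. Let $T\in\C^{N\times N}$ and $x,y\in\C^N$ be deterministic. Then each inequality below holds with probability at least $1-C\e^{-s}$.

\smallskip\noindent(1) For every $s\ge1$,
\begin{equation}\label{eq:av}
|\tr T(G-M)|\le C\,\frac{\ell_K(s)}{N\eta}\,\|T\| .
\end{equation}

\noindent(2) For $1\le s\le cK$,
\begin{equation}\label{eq:gen}
|\Tr T(G-M)|\le C\sqrt{\frac sK}\,\|\Gamma^{1/2}T\Gamma^{1/2}\|_2+C\,\frac{\ell_K(s)}K\,\|\Gamma^{1/2}T\Gamma^{1/2}\|_1 .
\end{equation}
In particular,
\begin{equation}\label{eq:iso}
|x^*(G-M)y|\le C\sqrt{\frac{s\,(x^*\Gamma x)(y^*\Gamma y)}K}.
\end{equation}

\noindent(3) If $B\ge0$ and $E\ge0$, then (1) and (2) also hold with $(\Gamma^+,K^+)$ in place of $(\Gamma,K)$.
\end{thm}

The next theorem shows that \eqref{eq:iso} is sharp. It also gives eigenvector delocalization and a bound on smaller scales.

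\begin{thm}\label{thm:cons}
Suppose Assumption \ref{assu} holds, and let $1\le s\le cK(z)$. Put $\Pi=\im M(z)+\Gamma(z)$. The following hold at level $s$.

\smallskip\noindent(1) We have
\[
\sum_{i=1}^N|\be_i^*(G-M)y|^2=\Big(4+O\big(\sqrt{s/K}\big)\Big)\sum_{i=1}^N\frac{\Gamma_{ii}\,(y^*\Gamma y)}K .
\]

\noindent(2) Orthonormal eigenvectors $\mathbf u_k$ of $H$, with eigenvalues $\lambda_k$, satisfy
\[
\sum_{k:\,|\lambda_k-E|\le\eta}|x^*\mathbf u_k|^2\lesssim\eta\,x^*\Pi x .
\]

\noindent(3) For $z'=E+\ii\eta'$ with $0<\eta'\le\eta$,
\[
|x^*(G(z')-M(z'))y|\lesssim\frac{\eta}{\eta'}\sqrt{(x^*\Pi x)(y^*\Pi y)} .
\]
If $B\ge0$ and $E\ge0$, then (2) and (3) also hold with $(\Gamma^+,K^+)$ in place of $(\Gamma,K)$.
\end{thm}

When $M$ is bounded, these estimates take the familiar form.

\begin{cor}\label{cor:reg}
Let $\mathsf L\ge1$ and $\eta\le\mathsf L$. Suppose that $E$, all $a_i$, all $b_i$, and all $|M_{ii}(E+\ii\eta')|$ with $\eta\le\eta'\le\max(\eta,1)$ lie in $[\mathsf L^{-1},\mathsf L]$. Then for unit vectors $x,y$ and every $s\ge1$, at level $s$,
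\begin{equation}\label{eq:reg}
|x^*(G-M)y|\le C_{\mathsf L}\bigg(\sqrt{\frac{s\im m}{N\eta}}+\frac s{N\eta}\bigg).
\end{equation}
\end{cor}

\begin{rem}
By \cite[Proposition 2.11(i)]{DJ}, the hypothesis of Corollary \ref{cor:reg} holds throughout the spectral domain of \cite[Theorem 2.13]{DJ}. Taking $s$ to be a multiple of $\log N$ in \eqref{eq:av} and \eqref{eq:reg} therefore recovers \eqref{eq:DJ}. The factor $N^\epsilon$ becomes $\sqrt{\log N}$ in the entry-wise law. In the averaged law it becomes $\sqrt{\log N}$ when $K^+\ge(\log N)^{3/2}$, and it is never worse than $\log N$. The other three resolvents in that theorem are obtained by conjugating with $A^{1/2}$ and by exchanging $A$ and $B$. Theorem \ref{thm:main} also covers the indefinite case of \cite[Remark 2.17]{DJ} and the singular sketching model of \cite[Section 2.4]{DJ}.
\end{rem}

\begin{rem}
We do not know whether the term $s^2/(K+s)$ in $\ell_K(s)$ can be removed. It matters only for $s\ge K^{2/3}$. We also do not study the faster rates that are available outside the spectrum when the edges are regular.
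\end{rem}

\section{General structure of the proof}\label{sec:structure}

\subsection{A model on the unit disc}

A \emph{pair} $(X,Y)$ consists of two deterministic diagonal $N\times N$ matrices with entries in the open unit disc $\D$. Write $Y=\diag(y_j)$ and
\[
\wt X=UXU^*,\qquad r\equiv r(X,Y)=\wt X(1-Y\wt X)^{-1},\qquad \gamma=\diag(\gamma_j)=1-Y^*Y,\qquad K=\Tr\gamma .
\]
Section \ref{sec:final} shows that this $K$ corresponds to the one in \eqref{eq:Gamma}. From $r=\wt X(1+Yr)=(1+rY)\wt X$ and $\|X\|<1$ we get the Ward inequalities
\begin{equation}\label{eq:ward}
r^*\gamma r<1+2\re(Yr),\qquad r\gamma r^*<1+2\re(rY).
\end{equation}
The first one implies $\|\gamma^{1/2}r\gamma^{1/2}-Y^*\|\le1$. Hence
\begin{equation}\label{eq:ward2}
\|\gamma^{1/2}r\gamma^{1/2}\|\le2,\qquad \re(y_jr_{jj})\ge-\tfrac12 .
\end{equation}

For a square matrix $Q$ with $\|Q\|<1$ and for $v\in\D$, define $h_Q(v)$ by
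\[
\frac{h_Q(v)}{1-vh_Q(v)}=\tr Q(1-vQ)^{-1}.
\]
The map $q\mapsto q/(1-vq)$ sends $\{|q|\le\|Q\|\}$ onto a disc, which is convex. So $h_Q$ is holomorphic and $|h_Q|\le\|Q\|$. It follows that $h_X\circ h_Y$ has a unique fixed point $\sigma\equiv\sigma(X,Y)\in\D$, which is holomorphic in $Y$. The deterministic approximation of $r$ is
\[
\fm=\diag(\fm_j):=\sigma(1-\sigma Y)^{-1}.
\]
The pair is \emph{normalized} if $\sigma=0$. This means that $\tr X(1-wX)^{-1}=0$ for $w=\tr Y$.

For $a\in\D$ let $\phi_a(x)=(x-a)/(1-\bar ax)$. \emph{Passing to the frame $a$} means replacing $(X,Y)$ by $(\check X,\check Y)=(\phi_a(X),\phi_{\bar a}(Y))$.

\begin{lem}\label{lem:frame}
For any $Q$ with $\|Q\|<1$ we have $h_{\phi_a(Q)}\circ\phi_{\bar a}=\phi_a\circ h_Q$. Moreover
\begin{equation}\label{eq:frame}
r-\frac a{1-aY}=(1-|a|^2)\frac1{1-aY}\,\check r\,\frac1{1-aY},\qquad \check\gamma=\frac{1-|a|^2}{|1-aY|^2}\,\gamma .
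\end{equation}
In particular, the frame $a=\sigma$ is normalized, and in it
\begin{equation}\label{eq:frame2}
\gamma^{1/2}(r-\fm)\gamma^{1/2}=\Theta\check\gamma^{1/2}\check r\check\gamma^{1/2}\Theta
\end{equation}
for a deterministic diagonal unitary $\Theta$.
\end{lem}

\begin{proof}
As functions of $q$, both $q/(1-vq)$ and $\phi_a(q)/(1-\phi_{\bar a}(v)\phi_a(q))$ are M\"obius maps with pole $1/v$. So one is an affine function of the other, which gives the first claim. For \eqref{eq:frame} we may assume by continuity that $X$ and $X-a$ are invertible. With $V=\wt X^{-1}$ we have $r=(V-Y)^{-1}$ and
\[
\check r^{-1}=\phi_{\bar a}(V)-\phi_{\bar a}(Y)=(1-|a|^2)(1-aV)^{-1}(V-Y)(1-aY)^{-1}.
\]
Invert this and use $r(1-aV)=r(1-aY)-a$. The remaining claims are immediate.
\end{proof}

Theorem \ref{thm:main} will be deduced from the following statement.

\begin{thm}\label{thm:disc}
Let $(X,Y)$ be a normalized pair, and let $T,Z$ be deterministic with $\|Z\|\le1$. Then at level $s$,
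\begin{align}
|\Tr Tr|&\lesssim\sqrt{s/K}\,\|T\|_2+K^{-1}\ell_K(s)\|T\|_1&&\text{if }1\le s\le cK,\label{eq:disc1}\\
|\Tr Z\gamma^{1/2}r\gamma^{1/2}|&\lesssim\ell_K(s)&&\text{if }s\ge1.\label{eq:disc2}
\end{align}
\end{thm}

\subsection{Partial randomness decomposition}

For an index set $J$, let $Y_J$ be the $J\times J$ block of $Y$. Let $Y_{J,v}$ be the $N\times N$ matrix obtained from $Y$ by setting its diagonal entries in $J$ equal to $v$. Define
\[
Q_J:=r(X,Y_{J,0})_{JJ},\qquad f_J:=h_{Q_J}\circ h_{Y_J}.
\]
By \eqref{eq:ward}, $\|Q_J\|<1$. If $Y'$ agrees with $Y$ outside $J$, the resolvent identity gives
\begin{equation}\label{eq:block}
r(X,Y')_{JJ}=Q_J(1-Y'_JQ_J)^{-1}.
\end{equation}
By \eqref{eq:frame} and \eqref{eq:block}, passing to the frame $a$ replaces $Q_J$ by $\phi_a(Q_J)$. It therefore replaces $f_J$ by $\phi_a\circ f_J\circ\phi_a^{-1}$.

Let $\cF_J$ be generated by the rows of $U$ with index outside $J$, and let $n=|J|$. Given $\cF_J$, the matrix $Q_J$ is a fixed matrix conjugated by a Haar element of $U(n)$, respectively $O(n)$. Hence $f_J$ is $\cF_J$-measurable. Suppose that $F$ is a rational function of $Q_J$ with $\cF_J$-measurable coefficients, and $j\in J$. Then, conditionally on $\cF_J$,
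\begin{equation}\label{eq:HW}
\E F_{jj}=\tr F,\qquad \|F_{jj}-\tr F\|_{L^q}\lesssim n^{-1}\big(\sqrt q\,\|F\|_2+q\|F\|\big)\qquad(q\ge1).
\end{equation}
This is the Hanson--Wright inequality \cite{RV} for a uniform unit vector. It follows from the Gaussian case, applied to $F-\tr F$, because the length and the direction of a Gaussian vector are independent.

\subsection{Sketch of the proof route}

There are three steps. Section \ref{sec:static} shows that all of $r$ is controlled by a single weighted trace $\Tr gr$, where $g$ is any diagonal matrix with $0\le g\le\gamma$ and large trace. Section \ref{sec:mart} bounds such a trace when $Y$ has a large block of zeros. Section \ref{sec:laws} creates this block by a perturbation of finite rank. A crude estimate of the perturbation already gives the entry-wise law. We then remove the block along a path, and find that the cost is a small multiple of the quantity being estimated.

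\section{Resolvent subordination}\label{sec:static}

\begin{prop}\label{prop:static}
Let $(X,Y)$ be a pair and let $g$ be a deterministic diagonal matrix with $0\le g\le\gamma$. Put $k=\Tr g$ and $\beta=\Tr gr$. If $1\le s\le ck$ and $\sqrt s\le b\le ck$, then for every deterministic $T$,
\[
\P\Big(|\Tr Tr|>C\sqrt{s/k}\,\|T\|_2+C(b/k)\|T\|_1\Big)\lesssim\e^{-s}+\P(|\beta|>b).
\]
\end{prop}

We have no a priori bound on $r$. We therefore apply integration by parts to a bounded function of a family of observables, chosen so that the resulting estimates close.

\begin{proof}
{\bf Step 1: integration by parts.} Let $\partial_L$ be the complex linear extension in $L$ of the derivative $F\mapsto\frac{\mathrm d}{\mathrm dt}F(\e^{tL}U)|_{t=0}$. Here $L$ is any complex matrix in the unitary case, and any antisymmetric one in the orthogonal case. For Lipschitz $F$,
\begin{equation}\label{eq:der}
\E\,\partial_LF=0,\qquad \partial_L\ol F=-\ol{\partial_{L^*}F},\qquad \partial_Lr=(1+rY)Lr-rL(1+Yr).
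\end{equation}
In the orthogonal case $r^{\mathsf T}=r$. For a matrix $T'$, set
\begin{align*}
L(T')&=grT',&\cR_0&=0&&\text{(unitary case)},\\
L(T')&=grT'-(T')^{\mathsf T}rg,&\cR_0&=rg(1+Yr)-(1+Yr)gr&&\text{(orthogonal case)}.
\end{align*}
Let $T'$ be deterministic. Apply \eqref{eq:der} to $(grT')_{ij}F$ with $L=\be_i\be_j^*$, respectively $L=\be_i\be_j^*-\be_j\be_i^*$, and sum over $i,j$. This gives
\begin{equation}\label{eq:ibp}
\E\Big[\big(\alpha\Tr T'r-\beta\Tr T'(1+Yr)+\Tr T'\cR_0\big)F\Big]=-\E\,\partial_{L(T')}F,\qquad\alpha:=\Tr g(1+rY).
\end{equation}
The random direction $L(T')$ is not differentiated. By \eqref{eq:ward2}, $\re\alpha\ge k/2$.

\smallskip
{\bf Step 2: a closed family of observables.} Normalize $\|T\|_1=1$. Let $\cV_0$ be the sum of $|T|$, $|T^*|$ and their complex conjugates. Put
\[
\cV=\sum_{p,q\ge0}2^{-p-q}\,Y^p\ol Y^q\,\cV_0\,\ol Y^pY^q,\qquad W=\cV^{1/2},\qquad \wh F:=WFW\ \text{ for any matrix }F.
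\]
Then $W$ is real symmetric, $\Tr\cV\le16$ and $\|\cV\|_2\le16\|T\|_2$. Since $\cV\ge|T|$ and $\cV\ge|T^*|$, we have $T=\wh Z$ with $\|Z\|\le1$. Since $Y\cV Y^*\le2\cV$ and $Y^*\cV Y\le2\cV$, we have
\begin{equation}\label{eq:YW}
YW=WZ_1,\qquad WY=Z_2W,\qquad\|Z_1\|,\|Z_2\|\le\sqrt2 .
\end{equation}
Let $\theta=C_0\sqrt{s/k}$, where $C_0$ is a large constant chosen below. For $c$ small we have $\theta\le1$. Let $\cT$ be the family consisting of the matrices
\[
W\be_\nu\be_\mu^*W\quad(1\le\mu,\nu\le N),\qquad\theta^{-1}T_0(Y/2)^p\quad\big(T_0\in\{T,\cV,Y\cV\},\ p\ge0\big).
\]
By \eqref{eq:YW}, the members of the second kind have the form $\wh Z$, and the sum of $\|Z\|^2$ over them is $O(\theta^{-2})$. Define
\[
\Xi^2=\sum_{T'\in\cT}|\Tr T'r|^2,\qquad T_*=\sum_{T'\in\cT}\ol{\Tr T'r}\;T' .
\]
Then $\|\wh r\|_2\le\Xi$ and $|\Tr Tr|\le\theta\Xi$. Moreover $T_*=\wh Z_*$ with $\|Z_*\|\lesssim\Xi/\theta$, and
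\begin{equation}\label{eq:Tstar}
\Tr T_*r=\Xi^2,\qquad|\Tr T_*|\lesssim\Xi/\theta,\qquad|\Tr T_*Yr|\lesssim\Xi^2 .
\end{equation}
The last bound uses \eqref{eq:YW} for the first kind of member and the shift $p\mapsto p+1$ for the second.

Let $\cA$ denote any of $r$, $r^*$, $1+Yr$, $1+rY$. Let $\cR$ denote any product $\cA_1g^{1/2}Fg^{1/2}\cA_2$, where $\cA_1,\cA_2$ are of this kind and $\|F\|\le3$. We claim that
\begin{equation}\label{eq:AR}
\|\wh\cA\|_2+\|\wh\cR\|_2\lesssim\|T\|_2+\Xi,\qquad|\Tr\wh\cA|+\|\wh\cR\|_1\lesssim1+\theta\Xi .
\end{equation}
For $\cA$ this follows from \eqref{eq:YW} and the choice of $\cT$. By \eqref{eq:ward}, the positive matrix $P_0=3+2\re(Yr+rY)$ dominates $g$, $r^*gr$ and $rgr^*$. Using \eqref{eq:YW}, $Yg=gY$ and H\"older's inequality for Schatten norms, we get $\|\wh\cR\|_q\lesssim\|\wh P_0\|_q$ for $q=1,2$. Since $\|\wh P_0\|_1=\Tr\wh P_0$, the bounds for $\cR$ follow from those for $\cA$.

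\smallskip
{\bf Step 3: derivatives.} Let $T'=\wh Z$. Both $L(T')$ and $L(T')^*$ are sums of at most two terms $\pm g\rho T''$ or $\pm T''\rho g$. Here $\rho\in\{r,r^*\}$, and $T''$ is $T'$ or its transpose, adjoint or conjugate. Since $W$ is real, $T''=\wh{Z''}$ with $\|Z''\|=\|Z\|$. By \eqref{eq:der}, the derivatives of $r$ in these directions are sums of terms $\pm\cR T''\cA$ and $\pm\cA T''\cR$, with $F=1$ in $\cR$. Hence \eqref{eq:AR} gives
\begin{align}
|\partial_{L(T_*)}\Xi^2|&\lesssim\theta^{-2}\Xi^2(\|T\|_2+\Xi)^2,\label{eq:d1}\\
\Big|\sum_{T'\in\cT}\partial_{L(T')}\ol{\Tr T'r}\Big|&\lesssim\theta^{-2}(\|T\|_2+\Xi)^2+(1+\theta\Xi)^2,\label{eq:d2}\\
|\partial_{L(T_*)}\beta|+|\partial_{L(T_*)}\ol\beta|+|\Tr T_*\cR_0|&\lesssim\theta^{-1}\Xi(1+\theta\Xi).\label{eq:d3}
\end{align}
In detail, for \eqref{eq:d1} we use $\partial_L\Xi^2=\Tr T_*\partial_Lr-\ol{\Tr T_*\partial_{L^*}r}$. Each resulting term is at most $\|Z_*\|^2\|\wh\cR\|_2\|\wh\cA\|_2$. The same estimate handles the second kind of member in \eqref{eq:d2}. For the first kind, the sum over $\mu,\nu$ has modulus $|\Tr\wh\cR\,\Tr\wh\cA|$ when $T''$ is the adjoint. It has modulus $|\sum_{\mu,\nu}\wh\cR_{\mu\nu}\wh\cA_{\mu\nu}|$ when $T''$ is the conjugate. Each term in \eqref{eq:d3} has the form $\Tr T''\cR$, because $\|g^{1/2}\cA g^{1/2}\|\le3$ by \eqref{eq:ward2}. It is therefore at most $\|Z_*\|\|\wh\cR\|_1$.

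\smallskip
{\bf Step 4: conclusion.} Let $\ft^2=\|T\|_2^2+b^2/(sk)$. Let $x_0\ge\ft^2$ be chosen below, and put
\[
\psi(x)=x^{-1}\min(1,x/x_0)^{s+1},\qquad\text{so that }|x\psi'(x)|\le s\psi(x).
\]
Let $\chi:\C\to[0,1]$ be smooth, equal to $1$ on $\{|x|\le b\}$ and to $0$ on $\{|x|\ge2b\}$, with bounded gradient. Write $\psi=\psi(\Xi^2)$ and $\chi=\chi(\beta)$. Apply \eqref{eq:ibp} with $F=\ol{\Tr T'r}\,\psi\chi$, sum over $T'\in\cT$ and take real parts. By \eqref{eq:Tstar} and \eqref{eq:d1}--\eqref{eq:d3},
\begin{align*}
\frac k2\,\E\chi\psi\Xi^2\le{}&C\,\E\chi\psi\Big[\frac{b\Xi}\theta+b\Xi^2+1+\frac s{\theta^2}\big(\|T\|_2^2+\Xi^2\big)\Big]+C\,\E\Big[\mathbf 1_{|\beta|>b}\,\psi\Big(\frac\Xi\theta+\Xi^2\Big)\Big].
\end{align*}
We have $\psi\Xi^2\le1$ and $\psi\Xi/\theta\le1/(\theta\ft)\le k$. So the last term is at most $Ck\,\P(|\beta|>b)$.

Recall that $s/\theta^2=k/C_0^2$, $b\le ck$ and $b^2\ge s$. Choose $C_0$ large and then $c$ small. Then $C$ times the first bracket is at most $k\Xi^2/8+C_1k\ft^2$ for an absolute constant $C_1\ge1$. Take $x_0=8\e C_1\ft^2$. Distinguishing whether $\Xi^2\ge x_0/\e$ or not, we find $C_1\ft^2\psi\le\psi\Xi^2/8+\e^{-s}$. Therefore
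\[
\E\chi\psi\Xi^2\lesssim\e^{-s}+\P(|\beta|>b).
\]
The integrand equals $1$ when $\Xi^2\ge x_0$ and $|\beta|\le b$. When $\Xi^2<x_0$ we have $|\Tr Tr|\lesssim\theta\ft\lesssim\sqrt{s/k}\,\|T\|_2+b/k$. This proves the proposition.
\end{proof}

\section{Fluctuation of the subordination point}\label{sec:mart}

\begin{prop}\label{prop:mart}
Let $(X,Y)$ be a normalized pair with $Y_I=0$ for a set $I$ of size $k$. Then for $1\le s\le k$ we have $|\Tr r_{II}|\lesssim\sqrt s$ at level $s$.
\end{prop}

Let $\sigma_J$ be the fixed point of $f_J$. It vanishes when $J$ is the full index set, and $\sigma_I=k^{-1}\Tr r_{II}$. We will shrink $J$ one index at a time and show that $\sigma_J$ is almost a martingale.

\subsection{Notations and the one-step estimate}

For $J$ of size $n\ge2$ and $j\in J$, put
\[
w=\tr Y_J,\qquad\kappa=1-|w|^2,\qquad\cK\equiv\cK(J)=n\kappa,\qquad d_j=y_j-w,\qquad\delta_j=|d_j|^2+\gamma_j .
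\]
Elementary computations give
\begin{equation}\label{eq:clock}
\sum_{j\in J}\delta_j=\cK,\qquad\cK(J)-\cK(J\setminus\{j\})=\gamma_j+\frac n{n-1}|d_j|^2\ge\delta_j,\qquad\frac{\kappa^2}9\le\delta_j\le5 .
\end{equation}
Passing to a frame $a$ with $|a|\le1/2$ changes $\kappa$, $\cK$ and $\delta_j$ only by bounded factors. Indeed, $w$ becomes $\phi_{\bar a}(h_{Y_J}(a))$. The Schwarz--Pick lemma gives $|h_{Y_J}(a)-w|\lesssim\kappa$ and $1-|h_{Y_J}(a)|^2\sim\kappa$. So the new $\delta_j$ is $O(\delta_j+\kappa^2)=O(\delta_j)$, and the reverse bound follows by using the frame $-a$.

Next, let
\[
R=Q_J(1-wQ_J)^{-1},\qquad\epsilon=\tr R,\qquad\Delta=1+wR+\bar wR^*-\kappa RR^* .
\]
Then $f_J(0)=\epsilon/(1+w\epsilon)$ and $\re(1+w\epsilon)\ge1/2$. The matrix $\kappa R-\bar w=\phi_{\bar w}(Q_J)$ is a strict contraction, and $\kappa\Delta=1-(\kappa R-\bar w)(\kappa R-\bar w)^*$. Hence
\begin{equation}\label{eq:R}
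0\le\Delta\le1/\kappa,\qquad\|R\|\le2/\kappa,\qquad\kappa\tr RR^*\le1+2|\epsilon| .
\end{equation}
Suppose that $f_J(0)=0$, that is, $\epsilon=0$. The stability factor of the fixed point is then
\[
S:=1-f_J'(0)=1-\frac1n\sum_{j\in J}d_j^2\tr R^2 .
\]
With $\Sigma_j=d_jR-\bar d_jR^*$, define
\begin{equation}\label{eq:q}
\fq_j:=\delta_j-\kappa\re(d_j^2\tr R^2)=\gamma_j+|d_j|^2\tr\Delta+\frac\kappa2\tr\Sigma_j\Sigma_j^* .
\end{equation}
These numbers satisfy
\begin{equation}\label{eq:qsum}
\gamma_j\le\fq_j\le2\delta_j,\qquad\sum_{j\in J}\fq_j=\cK\re S .
\end{equation}
The next lemma says that the noise produced by revealing row $j$ is governed by $\fq_j$. By \eqref{eq:qsum}, the noise is thus small exactly when the fixed point is close to unstable.

\begin{lem}\label{lem:step}
Let $J'=J\setminus\{j\}$ and $\delta=\delta_j$, and suppose $\cK\ge C$. Expectations and $L^q$ norms below are conditional on $\cF_J$.

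\smallskip\noindent(1) If $|f_J(0)|\le1/2$, then
\[
|f_{J'}(0)-f_J(0)|\lesssim\frac1\cK,\qquad\|f_{J'}(0)-f_J(0)\|_{L^2}\lesssim\frac{\sqrt\delta}\cK\Big(\frac1{\sqrt\cK}+|f_J(0)|\Big).
\]

\noindent(2) If $f_J(0)=0$, then with $\fq^+=\fq_j+\delta/\cK$,
\[
|\E f_{J'}(0)|\lesssim\frac{\sqrt{\delta\fq^+}}{\cK^2},\qquad\|f_{J'}(0)\|_{L^q}\lesssim q\,\frac{\sqrt{\fq^+}}{\cK^{3/2}}\qquad(q\ge1).
\]
\end{lem}

\begin{proof}[\bf Proof of Proposition \ref{prop:mart}]
Since $|\Tr r_{II}|\le k$, we may assume that $k$ is large. Start from the full index set, and remove indices outside $I$ until $J=I$ or $|\sigma_J|>1/2$.

\smallskip
{\bf Step 1: choice of the index.} Suppose $J\ne I$ and $|\sigma_J|\le1/2$. Pass to the frame $\sigma_J$, in which $f_J(0)=0$ and $\gamma_i\ge3/4$ for $i\in I$. By \eqref{eq:clock} and \eqref{eq:qsum},
\begin{equation}\label{eq:Slow}
\cK\gtrsim k,\qquad k/\cK\lesssim|S|\le2 .
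\end{equation}
Remove an index $j\in J\setminus I$ that minimizes $\fq_j/\delta_j$. If $\cK\ge10k$, then $\sum_{i\in J\setminus I}\delta_i\ge\cK/2$, so \eqref{eq:qsum} gives $\fq_j\le2|S|\delta_j$. If $\cK<10k$, then $|S|\sim1$ and $\fq_j\le2\delta_j$. In both cases
\begin{equation}\label{eq:greedy}
\fq^+\lesssim|S|\delta .
\end{equation}
All choices made up to and including this one are $\cF_J$-measurable. So Lemma \ref{lem:step} applies conditionally on the past.

\smallskip
{\bf Step 2: the new fixed point.} By the Schwarz lemma, $u(x)=1-f_J(x)/x$ has positive real part on $\D$, and $u(0)=S$. Hence, for $|x|\le1/4$,
\[
|u(x)|\sim|S|,\qquad|u(x)-S|\lesssim|S||x| .
\]
Let $\cE=f_{J'}-f_J$. For $|x|\le1/4$, pass further to the frame $x$. There $f_J(0)$ becomes $\phi_x(f_J(x))$, whose modulus is at most $\min(1/2,C|S|)$. Lemma \ref{lem:step}(1) and \eqref{eq:Slow} give
\[
|\cE(x)|\lesssim1/\cK,\qquad\|\cE(x)\|_{L^2}\lesssim\sqrt{\delta|S|}/\cK .
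\]
By Cauchy's formula, $\varpi=\sup_{|x|\le1/8}|\cE'(x)|$ obeys the same two bounds. Note that $1/\cK\lesssim|S|/k$. By Rouch\'e's theorem, the fixed point $\sigma'$ of $f_{J'}$, which solves $\sigma'u(\sigma')=\cE(\sigma')$, satisfies $|\sigma'|<1/8$. It follows that
\[
|\sigma'|\lesssim|\cE(0)|/|S|,\qquad S\sigma'=\cE(0)+O\big(\varpi|\sigma'|+|S||\sigma'|^2\big).
\]
Now use Lemma \ref{lem:step}(2), \eqref{eq:Slow} and \eqref{eq:greedy}. We obtain
\begin{gather*}
\|\sigma'\|_{L^q}\lesssim\frac{q\sqrt\delta}{\cK^{3/2}|S|^{1/2}}\lesssim\frac{q\sqrt\delta}{k^{1/2}\cK},\\
|\E\sigma'|\lesssim\frac\delta{\cK^2|S|^{1/2}}+\frac\delta{\cK^{5/2}|S|}+\frac\delta{k\cK^2}\lesssim\frac\delta{k^{1/2}\cK^{3/2}} .
\end{gather*}
In the original frame, $\sigma_{J'}-\sigma_J=(1-|\sigma_J|^2)\sigma'+O(|\sigma'|^2)$. So this increment satisfies the same two final bounds, and $\delta$ and $\cK$ may be computed in the original frame.

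\smallskip
{\bf Step 3: summation.} In the original frame $\cK(J)\ge k$ for all $J\supset I$. By \eqref{eq:clock}, along every realization,
\[
\sum\delta\cK^{-2}\le\int_k^\infty x^{-2}\,\mathrm dx=\frac1k,\qquad\sum\delta\cK^{-3/2}\le\frac2{\sqrt k}.
\]
The conditional means of the increments therefore add up to $O(1/k)$. The centred increments have conditional $L^q$ norms $O(q\nu)$, where $\nu=\sqrt{\delta/k}/\cK$ is predictable, $\nu\lesssim k^{-3/2}$ and $\sum\nu^2\le k^{-2}$. For real $|\tau|\le ck^{3/2}$, their real and imaginary parts thus have conditional moment generating function at most $\exp(C\tau^2\nu^2)$ at $\tau$. Apply the maximal inequality to the exponential supermartingales with $\tau=\pm ck\sqrt s$. At level $s$, we get $|\sigma_J|\lesssim\sqrt s/k$ throughout the process. As $\sqrt s/k\le k^{-1/2}$ is small, the process then ends at $J=I$, and the claim follows.
\end{proof}

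\subsection{Proof of Lemma \ref{lem:step}}

Write $d=d_j$ and $t=d/(n-1)$. Then $w'=\tr Y_{J'}=w-t$ and $y_j-w'=nt$. Since $\cK$ is large, we have $|t|\|R\|\le1/2$ and $1-|w'|\sim\kappa$. Put
\[
R_1=Q_J(1-w'Q_J)^{-1}=R(1+tR)^{-1},\qquad\Phi=1-ntR_1=(1-dR)(1+tR)^{-1}.
\]
Let $\epsilon'$ be the analogue of $\epsilon$ for $J'$. By \eqref{eq:block} and the formula for a perturbation of rank one,
\begin{equation}\label{eq:e}
\se:=(n-1)\epsilon'-n\epsilon=\Tr(R_1-R)-\frac{(R_1\Phi)_{jj}}{\Phi_{jj}} .
\end{equation}

{\bf Step 1: a deterministic bound.} Let $\varphi(v)=1-(y_j-v)\big(Q_J(1-vQ_J)^{-1}\big)_{jj}$ for $v\in\D$. Since $\|\phi_{\bar v}(Q_J)\|<1$, the matrix entry equals $p/(1-vp)$ for some $p\in\D$. So $\varphi(v)=(1-y_jp)/(1-vp)$ avoids $(-\infty,0]$. Thus $\log\varphi$ has bounded imaginary part, and $|\varphi'/\varphi|\lesssim1/(1-|v|)$. At $v=w'$ this reads
\begin{equation}\label{eq:ratio}
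|(R_1\Phi)_{jj}/\Phi_{jj}|\lesssim1/\kappa .
\end{equation}
We have $|\epsilon|\le2|f_J(0)|\le1$, so \eqref{eq:R} gives $|\Tr(R_1-R)|=|t\Tr RR_1|\lesssim|d|/\kappa$. Hence $|\se|\lesssim1/\kappa$. Moreover
\begin{equation}\label{eq:fdiff}
|f_{J'}(0)-f_J(0)|=\bigg|\frac{\epsilon'-\epsilon+t\epsilon\epsilon'}{(1+w\epsilon)(1+w'\epsilon')}\bigg|\lesssim\frac{|\se|+|\epsilon|}n ,
\end{equation}
which proves the first bound in (1).

\smallskip
{\bf Step 2: an identity.} For an $\cF_J$-measurable scalar $\lambda_1$, put
\[
\cD_1=(R_1-\lambda_1)\Phi,\qquad\zeta=(\cD_1)_{jj},\qquad\xi=1-\Phi_{jj}=nt(R_1)_{jj}.
\]
Since $R_1-R=-tRR_1$,
\[
\tr(1+tR)\cD_1=\tr(R_1-\lambda_1)(1-dR)=\Tr(R_1-R)-\lambda_1+\epsilon(1+\lambda_1d).
\]
So \eqref{eq:e} becomes
\begin{equation}\label{eq:e2}
\se=t\tr R\cD_1-(\zeta-\E\zeta)-\frac{\zeta\xi}{1-\xi}-\epsilon(1+\lambda_1d).
\end{equation}
By \eqref{eq:HW} and \eqref{eq:R},
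\begin{equation}\label{eq:xi}
|\E\xi|\lesssim\sqrt\delta\,|\epsilon|+\frac\delta\cK,\qquad\|\xi-\E\xi\|_{L^q}\lesssim\sqrt\delta\Big(\sqrt{\frac q\cK}+\frac q\cK\Big).
\end{equation}
Take first $\lambda_1=0$. We have $\|\Phi\|\lesssim\sqrt\delta/\kappa$ by \eqref{eq:clock}, so $\tr\cD_1\cD_1^*\lesssim\delta/\kappa^3$. Inserting \eqref{eq:HW}, \eqref{eq:ratio} and \eqref{eq:xi} into \eqref{eq:e2} gives $\|\se\|_{L^2}\lesssim\kappa^{-1}\sqrt\delta\,(\cK^{-1/2}+|\epsilon|)$. With \eqref{eq:fdiff} and $\kappa\lesssim\sqrt\delta$, this completes the proof of (1).

\smallskip
{\bf Step 3: the cancellation.} Now let $\epsilon=0$, and write $\fq=\fq_j$. Choose $\lambda=-\bar d/\kappa$ and $\lambda_1=\lambda/(1+t\lambda)$. Then $|t\lambda|\lesssim1/\cK$ and
\[
\cD_1=\frac{\cD\,(1+tR)^{-2}}{1+t\lambda},\qquad\text{where }\cD=(R-\lambda)(1-dR).
\]
Using $\kappa-|d|^2=\gamma_j+\bar wd+w\bar d$ and the definition of $\Delta$, we find
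\begin{equation}\label{eq:key}
\kappa\cD=\bar d+(\kappa-|d|^2)R-\kappa dR^2=\bar d\Delta+\gamma_jR+(\bar w-\kappa R)\Sigma_j .
\end{equation}
The last expression, together with \eqref{eq:R} and \eqref{eq:q}, gives $\kappa^3\tr\cD\cD^*\le6\fq$. The middle one, together with $\kappa|\tr R^2|\le1$, gives
\[
|\kappa\tr\cD|^2=|\bar d-\kappa d\tr R^2|^2\le2|d|^2-2\kappa\re(d^2\tr R^2)\le2\fq .
\]
Since $(1+tR)^{-2}-1=-tR(2+tR)(1+tR)^{-2}$, the Cauchy--Schwarz inequality and \eqref{eq:HW} yield
\begin{equation}\label{eq:zeta}
|t\tr R\cD_1|\lesssim\frac{\sqrt{\delta\fq}}{\kappa\cK},\qquad|\E\zeta|\lesssim\frac{\sqrt\fq}\kappa,\qquad\|\zeta-\E\zeta\|_{L^q}\lesssim\frac q\kappa\sqrt{\frac\fq\cK}.
\end{equation}
Also $|\zeta/(1-\xi)|\lesssim1/\kappa$ by \eqref{eq:ratio}. Therefore $\zeta\xi/(1-\xi)=\zeta\xi+\zeta\xi^2+O(|\xi|^3/\kappa)$. By \eqref{eq:e2}, \eqref{eq:xi} and \eqref{eq:zeta},
\[
|\E\se|\lesssim\frac1\kappa\bigg(\frac{\sqrt{\delta\fq}}\cK+\frac{\delta^{3/2}}{\cK^{3/2}}\bigg)\lesssim\frac{\sqrt{\delta\fq^+}}{\kappa\cK}.
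\]
For the moments, we use $\zeta\xi/(1-\xi)=\zeta/(1-\xi)-\zeta$ when $|\xi|>1/2$. This gives
\[
\Big|\frac{\zeta\xi}{1-\xi}\Big|\le2|\E\zeta||\xi|+|\zeta-\E\zeta|+\frac C\kappa\mathbf 1_{|\xi|>1/2}.
\]
By \eqref{eq:xi}, $\P(|\xi|>1/2)\lesssim\exp(-c\cK/\sqrt\delta)$. So the indicator has $L^q$ norm $O(q\sqrt\delta/\cK)$, and $\|\se\|_{L^q}\lesssim q\kappa^{-1}\sqrt{\fq^+/\cK}$.

Finally, $\epsilon'=\se/(n-1)$, $|f_{J'}(0)|\le2|\epsilon'|$ and $|f_{J'}(0)-\epsilon'|\le2|\epsilon'|^2$. As $\fq^+\lesssim\delta$, part (2) follows. \qed

\section{Proof of Theorem \ref{thm:disc}}\label{sec:laws}

\subsection{Perturbations of finite rank}

Fix $X$. On the polydisc of all $Y$, consider the holomorphic functions
\[
\cL=-\log\det(1-Y\wt X),\qquad\cL_0=-\Tr\log(1-\sigma Y)-\Tr\log(1-wX)+N\log(1-\sigma w),
\]
where $\sigma=\sigma(X,Y)$ and $w=h_Y(\sigma)$. The equations $w=h_Y(\sigma)$ and $\sigma=h_X(w)$ say that the expression for $\cL_0$ is stationary in $\sigma$ and $w$. Hence
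\begin{equation}\label{eq:grad}
\partial\cL/\partial y_j=r_{jj},\qquad\partial\cL_0/\partial y_j=\fm_j .
\end{equation}
In this section $I$ is an index set of size $k\ge1$, and $g$ is obtained from $\gamma$ by setting the entries in $I$ to zero.

\begin{lem}\label{lem:rank}
Let $(X,Y)$ be normalized, and let $(X,Y')$ be a pair with $Y'=Y$ outside $I$. Denote its quantities by primes. Then
\[
\sum_jg_{jj}|\fm'_j|\lesssim k,\qquad\big\|\gamma^{1/2}r\gamma^{1/2}-g^{1/2}(r'-\fm')g^{1/2}\big\|_1\lesssim k .
\]
\end{lem}

\begin{proof}
We have $\re(y_j\fm_j)\ge-1/2$ for every pair. By \eqref{eq:grad}, the derivative of $\im\cL_0$ with respect to $\arg y_j$ is therefore at least $-1/2$. So $\im\cL_0$ oscillates by at most $\pi$ on each circle $|y_j|=\rho$, and its mean there is its value at $y_j=0$. Consequently, changing $k$ entries of $Y$ changes $\im\cL_0$ by at most $2\pi k$.

Let $D$ be diagonal with $|D|\le g$. The function $\lambda\mapsto\cL_0(Y'+\lambda D)-\cL_0(Y+\lambda D)$ is holomorphic for $|\lambda|<1/2$, and its imaginary part is bounded by $2\pi k$. Its derivative at $0$, which is $\Tr D\fm'$, is thus $O(k)$. This gives the first bound. For the second, note that $\gamma^{1/2}r\gamma^{1/2}-g^{1/2}r'g^{1/2}$ has rank at most $3k$. By \eqref{eq:ward2}, its norm is at most $4$.
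\end{proof}

The continuous map $v\mapsto\ol{\sigma(X,Y_{I,v})}$ sends the disc $\{|v|\le\|X\|\}$ to itself, so it has a fixed point $v$. From now on $Y'=Y_{I,v}$ with this $v$. When $(X,Y')$ is brought to its normalized frame, its entries in $I$ become zero.

\begin{lem}\label{lem:block}
Let $(X,Y)$ be normalized, $\|Z\|\le1$ and $1\le s\le ck$. Then at level $s$,
\[
|\Tr Zg^{1/2}(r'-\fm')g^{1/2}|\lesssim\sqrt s\,(1+K/k).
\]
\end{lem}

\begin{proof}
Mark the quantities of $(X,Y')$ in its normalized frame with a check. For $j\notin I$, \eqref{eq:frame} gives
\[
\check\gamma_j\le\gamma_j\frac{1-|\sigma'y_j|^2}{|1-\sigma'y_j|^2}=\gamma_j\big(1+2\re(y_j\fm'_j)\big).
\]
Hence $\check K\le K+Ck$ by Lemma \ref{lem:rank}. By \eqref{eq:frame2}, the trace in question equals $\Tr\check T\check r$ for a deterministic $\check T$ with $\|\check T\|_1\le\check K$ and $\|\check T\|_2\le\check K^{1/2}$. By Proposition \ref{prop:mart}, $|\Tr\check r_{II}|\le C\sqrt s$ at level $s$. Now apply Proposition \ref{prop:static}, taking the coordinate projection onto $I$ as the weight and $b=C\sqrt s$.
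\end{proof}

\subsection{Weak local law}

\begin{prop}\label{prop:weak}
Let $(X,Y)$ be normalized, $\|Z\|\le1$, and let $x,y$ be unit vectors. Then at level $s$,
\begin{align}
|\Tr Z\gamma^{1/2}r\gamma^{1/2}|&\lesssim s+\sqrt{sK}&&\text{if }s\ge1,\label{eq:weak1}\\
|x^*ry|&\lesssim\sqrt{s/K}&&\text{if }1\le s\le cK.\label{eq:weak2}
\end{align}
\end{prop}

\begin{proof}
Let $k=\lceil C(s+\sqrt{sK})\rceil$. If $k>N$, then \eqref{eq:weak1} follows from \eqref{eq:ward2}. Otherwise it follows from Lemmas \ref{lem:rank} and \ref{lem:block}, with any $I$ of size $k$. For \eqref{eq:weak2}, apply Proposition \ref{prop:static} with weight $\gamma$ and $b=C\sqrt{sK}$.
\end{proof}

\subsection{Strong local law}

Write $\ell=\ell_K$. We have $\ell(ts)\le t^2\ell(s)$ for $t\ge1$. So a bound $|\xi|\le D\ell(s)$ at every level $s\ge1$ is equivalent, up to absolute constants, to $\|\xi\|_{L^p}\le D\ell(p)$ for all $p\ge1$. Let $\Lambda$ be the least number $\ge1$ such that
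\[
\|\Tr\gamma r\|_{L^p}\le\Lambda\,\ell_K(p)\qquad\text{for all }p\ge1\text{ and all normalized pairs of size }N .
\]
By \eqref{eq:ward2}, $\Lambda\le2N$.

\begin{prop}\label{prop:strong}
$\Lambda$ is bounded by an absolute constant.
\end{prop}

\begin{proof}
Let $\varepsilon>0$ be small. Constants depend on $\varepsilon$ only when written $C_\varepsilon$. We show that every normalized pair satisfies
\begin{equation}\label{eq:self}
\|\Tr\gamma r\|_{L^p}\le(C_\varepsilon+C\varepsilon\Lambda)\,\ell(p).
\end{equation}
Since $\Lambda$ is finite, the proposition then follows by fixing $\varepsilon$. If $K\le C_\varepsilon$, then \eqref{eq:self} follows from \eqref{eq:weak1}. So let $K$ be large, and take any $I$ of size $k=\lfloor\varepsilon K\rfloor$.

\smallskip
{\bf Step 1: the perturbed pair.} For $s\le ck$, Lemma \ref{lem:block} gives $|\Tr g(r'-\fm')|\le C_\varepsilon\sqrt s$ at level $s$. For $s\ge ck$, Lemma \ref{lem:rank} and \eqref{eq:weak1} give the bound $C_\varepsilon s$. Hence
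\begin{equation}\label{eq:s1}
\|\Tr g(r'-\fm')\|_{L^p}\le C_\varepsilon\ell(p).
\end{equation}

{\bf Step 2: interpolation.} For $t\in[0,1]$ and complex $|\lambda|<1/2$, let
\[
Y(t,\lambda)=Y+t(Y'-Y)+\lambda g,\qquad\cZ(t,\lambda)=\Tr(Y'-Y)\big(r(t,\lambda)-\fm(t,\lambda)\big).
\]
By \eqref{eq:grad}, $\cZ=\partial_t(\cL-\cL_0)$ and $\Tr g(r-\fm)=\partial_\lambda(\cL-\cL_0)$. Exchanging the two derivatives and using Cauchy's formula, we get
\begin{equation}\label{eq:interp}
\Tr gr-\Tr g(r'-\fm')=-\frac1{2\pi\ii}\int_0^1\oint_{|\lambda|=1/8}\frac{\cZ(t,\lambda)}{\lambda^2}\,\mathrm d\lambda\,\mathrm dt .
\end{equation}
We have $|\fm_j(t,0)|\ge|\sigma(t,0)|/2$ and $\Tr g\ge K/2$. So the first bound of Lemma \ref{lem:rank} gives $|\sigma(t,0)|\lesssim\varepsilon$. By the Schwarz--Pick lemma, $|\sigma(t,\lambda)|\le1/2$ for $|\lambda|\le1/8$. For such $\lambda$ we also have $\gamma_j(t,\lambda)\ge\gamma_j/2$ when $j\notin I$. Thus, in the normalized frame of $(X,Y(t,\lambda))$, Lemma \ref{lem:frame} gives
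\begin{equation}\label{eq:nb}
\check K\gtrsim K,\qquad\cZ(t,\lambda)=\Tr\check T\check r,\qquad\|\check T\|_1\lesssim k,\qquad\|\check T\|_2\lesssim\sqrt k .
\end{equation}

{\bf Step 3: a good event.} Let $\cG=\{\|r_{II}\|\le1/10\}$. Apply \eqref{eq:weak2}, with $s$ a small multiple of $K$, to all pairs of vectors in a $1/4$-net of the unit sphere of $\C^I$. The net has at most $9^{2k}$ points. So for small $\varepsilon$ we get $\P(\cG^c)\lesssim\e^{-cK}$.

Let $Q(\lambda)$ be the matrix $Q_I$ of $(X,Y+\lambda g)$. It is holomorphic and has norm less than $1$ for $|\lambda|<1/2$. On $\cG$, \eqref{eq:block} gives $\|Q(0)\|\le1/9$. The Schwarz lemma then gives $\|Q(\lambda)\|\le1/9+1/2$ for $|\lambda|\le1/8$. Using \eqref{eq:block} again, we obtain $|\cZ(t,\lambda)|\lesssim k$ on $\cG$, for all $t\in[0,1]$ and $|\lambda|\le1/8$.

\smallskip
{\bf Step 4: the self-improving bound.} Fix such $t,\lambda$, and let $s\ge1$. By the definition of $\Lambda$ and \eqref{eq:nb}, we have $|\Tr\check\gamma\check r|\le b:=C\Lambda\ell(s)$ with probability at least $1-\e^{-s}$. If $\max(s,b)\le c\check K$, then Proposition \ref{prop:static} with weight $\check\gamma$ gives, at level $s$,
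\[
|\cZ(t,\lambda)|\lesssim\sqrt{sk/K}+bk/K\lesssim(1+\varepsilon\Lambda)\ell(s).
\]
Otherwise $\Lambda\ell(s)\gtrsim K$, and on $\cG$ we have $|\cZ(t,\lambda)|\lesssim k\lesssim\varepsilon\Lambda\ell(s)$. Therefore
\[
\|\mathbf 1_\cG\cZ(t,\lambda)\|_{L^p}\lesssim(1+\varepsilon\Lambda)\ell(p).
\]
The same argument at $t=\lambda=0$ gives this bound for $\mathbf 1_\cG\Tr(\gamma-g)r$.

On $\cG^c$ we use $|\Tr\gamma r-\Tr g(r'-\fm')|\lesssim k$, from Lemma \ref{lem:rank}. Its contribution to the $L^p$ norm is at most $CK\e^{-cK/p}\lesssim\ell(p)$. Together with \eqref{eq:s1}, \eqref{eq:interp} and Minkowski's inequality, these estimates prove \eqref{eq:self}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:disc}]
By Proposition \ref{prop:strong}, $|\Tr\gamma r|\le C\ell(s)$ at level $s$. Proposition \ref{prop:static} with weight $\gamma$ and $b=C\ell(s)$ gives \eqref{eq:disc1}. For $s\le cK$, we get \eqref{eq:disc2} by taking $T=\gamma^{1/2}Z\gamma^{1/2}$, since $\|T\|_1\le K$ and $\|T\|_2\le\sqrt K$. For $s\ge cK$, it follows from \eqref{eq:weak1}.
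\end{proof}

\section{Proof of the main results}\label{sec:final}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
With part (3) in mind, we allow complex diagonal $B$ with $\im B\le0$. We use only \eqref{eq:sub}, $\im z>0$ and $\nu:=-\im\omega>0$. Put
\[
X=(B-\omega)(B-\bar\omega)^{-1},\qquad Y=1+2\ii\nu AM,\qquad D=UBU^*-\omega .
\]
Then $\|X\|\le1$. Since $\im M=(\eta+\nu A)M^*M$, we have $\gamma=1-Y^*Y=4\eta\Gamma$. Hence $\|Y\|\le1$ and $\Tr\gamma=K>0$, so $w=\tr Y$ lies in $\D$.

The matrix $1+AMD$ is invertible, since its determinant is $\det M\det(H-z)$. From $\wt X=D(D-2\ii\nu)^{-1}$ we find that $1-Y\wt X$ is invertible and that
\begin{equation}\label{eq:rD}
r=\frac\ii{2\nu}D(1+AMD)^{-1}.
\end{equation}
As $H-z=M^{-1}+A^{1/2}DA^{1/2}$, the Woodbury formula gives
\begin{equation}\label{eq:GM}
G-M=-MA^{1/2}D(1+AMD)^{-1}A^{1/2}M=2\ii\,\Theta\Gamma^{1/2}r\Gamma^{1/2}\Theta,\qquad\Theta=M|M|^{-1}.
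\end{equation}
Repeat the computation of \eqref{eq:rD} with $AM$ replaced by its normalized trace $1/(\omega-\Omega)$. By \eqref{eq:sub},
\[
\tr X(1-wX)^{-1}=\frac{\ii(\omega-\Omega)}{2\nu}\tr\frac{B-\omega}{B-\Omega}=0 .
\]
So $(X,Y)$ is normalized, except that some entries may lie on the unit circle. For $0<\rho<1$, define $X_\rho$ and $Y_\rho$ by
\[
X_\rho(1-wX_\rho)^{-1}=\rho X(1-wX)^{-1},\qquad Y_\rho=w+\rho(Y-w).
\]
By convexity their entries lie in $\D$, and $(X_\rho,Y_\rho)$ is a normalized pair. As $\rho\to1$, the corresponding $r$ and $\gamma$ converge. By Fatou's lemma, Theorem \ref{thm:disc} therefore holds for $(X,Y)$. In view of \eqref{eq:GM} and $\gamma=4\eta\Gamma$, this proves (1) and (2). For \eqref{eq:iso} take $T=yx^*$ and use $\ell_K(s)/K\lesssim\sqrt{s/K}$.

For (3), let $\vartheta=\frac12\arg z\in(0,\pi/4]$, and multiply $z$, $B$, $\omega$ and $\Omega$ by $\e^{-\ii\vartheta}$. This preserves \eqref{eq:sub} and multiplies $G$ and $M$ by $\e^{\ii\vartheta}$. The new $B$ has nonpositive imaginary part. We have $2\cos\vartheta\,\e^{-\ii\vartheta}=1+\bar z/|z|$, so the new $\nu$ is positive by Lemma \ref{lem:sub}. The new $\eta$ and $\Gamma$ equal $\eta/(2\cos\vartheta)$ and $\Gamma^+/(2\cos\vartheta)$. As $\cos\vartheta\sim1$, the argument above gives (3).
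\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:cons}]
From $G^*G=\eta^{-1}\im G$ we obtain
\[
\eta\|(G-M)y\|^2=y^*\Gamma y+\im\big(x^*(G-M)y\big),\qquad x=(1+2\ii\eta M)y .
\]
Since $|1+2\ii\eta M|^2=1-4\eta\Gamma\le1$, we have $x^*\Gamma x\le y^*\Gamma y$. So (1) follows from \eqref{eq:iso} and $K=4\eta\Tr\Gamma$.

By \eqref{eq:iso}, $x^*\im G(z)x\lesssim x^*\Pi x$ at level $s$, and likewise for $y$. The sum in (2) is at most $2\eta\,x^*\im G(z)x$, which proves (2).

For (3), let $F$ be $G$ or $M$. Both are analytic on $\C_+$ with $\im F\ge0$. By the Herglotz representation, $t\mapsto t\,x^*\im F(E+\ii t)x$ is nondecreasing, and
\[
|x^*F'y|\le t^{-1}(x^*\im Fx)^{1/2}(y^*\im Fy)^{1/2}\qquad\text{at }E+\ii t .
\]
Integrating over $t\in[\eta',\eta]$ gives
\[
|x^*(F(z')-F(z))y|\le\frac\eta{\eta'}\big(x^*\im F(z)x\big)^{1/2}\big(y^*\im F(z)y\big)^{1/2}.
\]
Combining this with \eqref{eq:iso} at $z$ proves (3). The proofs of (2) and (3) for $\Gamma^+$ are the same.
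\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:reg}]
Here constants may depend on $\mathsf L$. The measure $\mu_A\boxtimes\mu_B$ is supported in $[\mathsf L^{-2},\mathsf L^2]$. So on the vertical segment in the hypothesis, $\im(zm)\sim\im m\gtrsim\im z$. Since $0\le\Gamma\le\im M$, it follows that $\tr\Gamma^+\sim\im m$. The matrix $\Gamma^+$ is a scalar multiple of $AM^*M$, so all its diagonal entries are comparable. Hence, on the segment,
\[
\|\Gamma^+\|+\|\im M\|\lesssim\im m,\qquad K^+\sim N\im z\,\im m .
\]
Let $c$ be the constant in Theorems \ref{thm:main} and \ref{thm:cons}. If $s\le cK^+(z)$, then \eqref{eq:reg} follows from \eqref{eq:iso}. If $s\ge cK^+(E+\ii\max(\eta,1))$, then $s\gtrsim N$, and \eqref{eq:reg} follows from $\|G-M\|\le2/\eta$. In the remaining case there is a point $z_1$ on the segment with $cK^+(z_1)=s$. Theorem \ref{thm:cons}(3), applied at $z_1$, bounds the left side of \eqref{eq:reg} by $C\eta^{-1}\im z_1\im m(z_1)\lesssim s/(N\eta)$.
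\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:sub}}\label{app}

The system \eqref{eq:sub} says that $\Omega=F_A(\omega)$ and $\omega=F_B(\Omega)$, where
\[
\frac1{\omega-F_A(\omega)}=\frac1N\sum_i\frac1{\omega-z/a_i},\qquad\frac1{F_B(\Omega)-\Omega}=\frac1N\sum_i\frac1{b_i-\Omega}.
\]
Terms with $a_i=0$ vanish. Inversion about a point outside a closed half-plane maps the half-plane, together with $\infty$, onto a closed disc. By convexity, $F_A(\omega)$ lies in every closed half-plane that contains all $z/a_i$ with $a_i>0$ and does not contain $\omega$. The analogous statement holds for $F_B(\Omega)$ and the points $b_i$.

Thus $F_A$ is continuous on $\{\im\omega\le0\}$ and satisfies $\im F_A\ge\eta/\|A\|$ there. Since the $b_i$ are not all equal, strict convexity gives $\im F_B<0$ on $\C_+$. Also $F_B(\Omega)\to\tr B$ as $\Omega\to\infty$. So $F=F_B\circ F_A$ maps the closed lower half-plane continuously into a bounded subset of the open one, and $F\circ F$ has relatively compact range in the open one. By the Schwarz--Pick lemma, $F$ has a unique fixed point $\omega$. This point attracts every orbit, and $|F'(\omega)|<1$. The implicit function theorem shows that it is analytic in $z$.

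Let $B\ge0$. The closed cone $\{\omega:\im\omega\le0,\ \im(\bar z\omega)\le0\}$ is the intersection of the half-planes $\mathbb H_\vartheta=\{x:\im(\e^{-\ii\vartheta}x)\le0\}$ over $0<\vartheta<\arg z$. If $\omega\in\mathbb H_\vartheta$, the convexity argument gives $F_A(\omega)\notin\mathbb H_\vartheta$ and then $F(\omega)\in\mathbb H_\vartheta$. So the cone is invariant under $F$, and it contains the fixed point. \qed

\end{document}
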